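\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rema}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\conv}{\mathrm{Conv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Lower bounds for variances of valuations of random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fluctuations of geometric functionals of a random polytope might cancel when the functionals are combined linearly. We show that, for uniform points in a smooth convex body, this happens only for trivial reasons. Every linear combination of a continuous translation invariant valuation and face numbers has a variance of at least the order known for the volume and the number of vertices, unless it is constant on simplicial polytopes. The proof writes a macroscopic change of the valuation as a sum of add-one costs. For mixed volumes and face numbers we then derive the asymptotic covariance matrix and a multivariate central limit theorem, with the optimal rate for Poisson input. In particular, the asymptotic covariance matrix of the intrinsic volumes and the $f$-vector exists and has rank $d+\lfloor d/2\rfloor$, which answers two questions of Grygierek.

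\medskip\noindent
\textbf{Keywords:} lower variance bounds, random polytopes, valuations, mixed volumes, $f$-vector, covariance matrices, multivariate normal approximation\\
\textbf{MSC 2020:} Primary: 60D05, Secondary: 52A22, 52B45, 60F05
\end{abstract}

\section{Introduction and main result}

A multivariate central limit theorem describes all fluctuations of a random vector only if its asymptotic covariance matrix is non-singular. To verify this, one has to bound from below the variance of every linear combination of the components, including those with coefficients of different signs. Monotonicity, on which many lower bounds in stochastic geometry rest, is then lost. In this paper we solve this problem for the convex hull of uniform random points in a smooth convex body, simultaneously for the face numbers and for all continuous translation invariant valuations.

Let $d\geq2$ and let $K\subset\R^d$ be a convex body, i.e.\ a compact convex set with interior points. We call $K$ \emph{smooth} if its boundary is of class $C^2$ with positive Gaussian curvature. In the \emph{Poisson model}, $\xi_s$ is a Poisson process on $K$ with intensity $s\geq 1$. In the \emph{binomial model}, $\xi_s$ consists of $n$ independent uniform points in $K$ and $s=n/V_d(K)$, where $V_d$ is the volume. In both cases we study $K_s=\conv(\xi_s)$ as $s\to\infty$.

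A real function $\varphi$ on the non-empty compact convex subsets of $\R^d$ is a \emph{valuation} if $\varphi(A\cup B)+\varphi(A\cap B)=\varphi(A)+\varphi(B)$ whenever $A\cup B$ is convex; we put $\varphi(\emptyset)=0$. By $\mathrm{Val}$ we denote the infinite-dimensional space of translation invariant valuations that are continuous in the Hausdorff metric. It contains the intrinsic volumes $V_1,\dots,V_d$, among them mean width and surface area up to constant factors, as well as all mixed volumes and all volumes of projections. For background we refer to \cite{S14}. Let $f_k(P)$ be the number of $k$-faces of a polytope $P$. For $\varphi\in\mathrm{Val}$ and $a=(a_0,\dots,a_{d-1})\in\R^d$ we consider
\begin{equation}\label{eq:Psi}
\Psi_s(P)=s\,\varphi(P)+\sum_{k=0}^{d-1}a_kf_k(P).
\end{equation}
The factor $s$ balances the two parts. Indeed, for smooth $K$ the variances of $sV_j(K_s)$ and $f_k(K_s)$ are all of order $s^{(d-1)/(d+1)}$, see \cite{R05,BFV10,LSY19}.

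We call the pair $(\varphi,a)$ \emph{trivial} if $\varphi$ is constant and $\sum_ka_kf_k$ is constant on simplicial $d$-polytopes. The second condition says that $a$ comes from the Dehn--Sommerville relations \cite[Section 9.2]{G03}. For a trivial pair, $\Psi_s(K_s)$ is almost surely constant on the event that $\xi_s$ has at least $d+1$ points, so that its variance is exponentially small. Our main result states that there is no other degeneracy.

\begin{theorem}\label{thm:main}
Let $\varphi\in\mathrm{Val}$ and $a\in\R^d$, and assume one of the following.
\begin{enumerate}
\item[a)] $K$ is smooth.
\item[b)] $\partial K$ has a relatively open part of class $C^2$ on which the Gaussian curvature does not vanish identically, and $\varphi$ is rotation invariant.
\end{enumerate}
If $(\varphi,a)$ is not trivial, then in the Poisson and in the binomial model
\begin{equation}\label{eq:main}
\liminf_{s\to\infty}\,s^{-(d-1)/(d+1)}\,\Var[\Psi_s(K_s)]>0.
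\end{equation}
Moreover, for each smooth convex body $L$ with $0$ in its interior there is a constant $c>0$, depending only on $K$ and $L$, such that the left-hand side of \eqref{eq:main} is at least $c\,(\varphi(2L)-\varphi(L))^2$.
\end{theorem}

Thus, in a smooth convex body every non-constant $\varphi\in\mathrm{Val}$ satisfies $\Var[\varphi(K_s)]\geq c s^{-(d+3)/(d+1)}$ for large $s$. No monotonicity or differentiability of $\varphi$ is needed. By Theorem \ref{thm:mixed} below, this order is attained on a dense set of valuations.

Let us compare this with earlier work. Lower bounds for the volume and for single face numbers go back to Reitzner \cite{R05}, and were extended to general convex bodies in \cite{BR10} and to single intrinsic volumes in \cite{BFV10}. These proofs condition on local point configurations, as in \cite{AB93}, and exploit that moving or adding one point changes the functional in a known direction. Grygierek \cite{G21} obtained lower bounds for combinations of intrinsic volumes with coefficients of the same sign. The starting point of the present paper is the work of Schulte and Trapp \cite{ST24}, who proved a reversed Poincar\'e inequality for Poisson functionals. As one application they treated linear combinations, with arbitrary signs, of two $L^p$ surface areas in the unit ball, by explicit estimates for a simplex placed on a facet. Their result covers the pair consisting of volume and surface area. (The other $L^p$ surface areas are not translation invariant and are not considered here.)

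For a general valuation no such computation is available, and we never evaluate an add-one cost of $\varphi$. Instead, we grow a polytope from $L$ to $2L$ by adding of the order of $s$ points, one at a time. The add-one costs of $\varphi$ sum to approximately $\varphi(2L)-\varphi(L)$, so on average they are at least of order $1/s$ in absolute value. After a translation, each step of this construction can occur near the boundary of $K$, and a conditioning argument in the spirit of \cite{R05} turns this into a variance bound. The use of a path of local moves resembles the path method for spectral gaps \cite{DS91}.

We give two applications of Theorem \ref{thm:main}.

\textbf{Mixed volumes and face numbers.} For vectors of mixed volumes with smooth bodies and of face numbers we prove that the covariance matrices converge, identify the kernel of the limit and establish a multivariate central limit theorem. In the Poisson model we obtain the optimal rate in the $d_{convex}$-distance.

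\textbf{Intrinsic volumes and the $f$-vector.} In \cite{G21} it is asked whether the covariance matrix of all intrinsic volumes and face numbers has a limit, and what its rank is. We show that the limit exists, that its entries are curvature integrals, and that its rank is $d+\lfloor d/2\rfloor$.

Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}, and Sections \ref{sec:mixed} and \ref{sec:intrinsic} treat the two applications. The results on Poisson functionals that we use are collected in the appendix.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout the paper $\eps=s^{-1/(d+1)}$, and $s$ is sufficiently large. The letters $c,C$ denote positive constants that may change from line to line and do not depend on $s$. We write $\sigma$ for the uniform distribution on $\Sph$ and $h_L$ for the support function of $L$. For $u\in\Sph$ and $b>0$ let
$$
Z(u,b)=\{y\in\R^d:\|y-\ip yu u\|\leq b,\ |\ip yu|\leq b^2\}.
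$$
The volume of this cylinder is a constant multiple of $b^{d+1}$.

\subsection{Geometric preparations}

For a convex body $L$ and $0<r\leq R$ let $U_{r,R}(L)$ be the closed set of all $u\in\Sph$ for which there is a point $z=z_L(u)$ with
$$
B^d(z-ru,r)\subseteq L\subseteq B^d(z-Ru,R).
$$
If $L$ is smooth, then $U_{r,R}(L)=\Sph$ for suitable $r,R$ by Blaschke's rolling theorem \cite[Section 3.2]{S14}. For $u\in U_{r,R}(L)$, $v\in\Sph$ and $y\in L$ the two balls give
\begin{gather}
\tfrac r2\|u-v\|^2\leq h_L(v)-\ip{z_L(u)}v\leq\tfrac R2\|u-v\|^2,\label{eq:G1}\\
\|y-z_L(u)\|^2\leq2R\ip{z_L(u)-y}u.\label{eq:G2}
\end{gather}
If also $v\in U_{r,R}(L)$, these imply
\begin{equation}\label{eq:G3}
r\|u-v\|\leq\|z_L(u)-z_L(v)\|\leq R\|u-v\|.
\end{equation}
Next, for $u\in U_{r,R}(L)$ and $y\in L$,
\begin{equation}\label{eq:G4}
\|u-v\|\leq b\ \text{ and }\ \ip{z_L(u)-y}v\leq b^2\quad\Longrightarrow\quad y\in z_L(u)+Z(u,Cb)
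\end{equation}
with $C=C(R)$. Indeed, $t=\ip{z_L(u)-y}u$ satisfies $t\leq b^2+b\sqrt{2Rt}$ by \eqref{eq:G2}.

Let $P$ be a simplicial $d$-polytope and let $x\notin P$ lie in none of its facet hyperplanes. A facet is \emph{visible} if its hyperplane separates $x$ from $P$. It is \emph{relevant} if it is visible or shares a ridge, i.e.\ a $(d-2)$-face, with a visible facet.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[a)] The difference $\Psi_s(\conv(P\cup\{x\}))-\Psi_s(P)$ depends only on $x$ and on the visible facets. If these have $n$ vertices altogether, then each $f_k$ changes by at most $n^d$.
\item[b)] Let $\widetilde P$ be another such polytope with $\widetilde P\subseteq P$ or $\widetilde P\supseteq P$. If all relevant facets of $P$ are facets of $\widetilde P$, then $P$ and $\widetilde P$ have the same visible and the same relevant facets.
\end{enumerate}
\end{lemma}

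\begin{proof}
Let $M$ be the union of the visible facets $F$, and $M'$ the union of the pyramids $\conv(F\cup\{x\})$. Then $\conv(P\cup\{x\})=P\cup M'$ and $P\cap M'=M$. As $\varphi$ extends additively to finite unions of compact convex sets \cite[Section 6.2]{S14}, it changes by $\varphi(M')-\varphi(M)$. Call a ridge a horizon ridge if it lies in exactly one visible facet. By the beneath-beyond theorem \cite[Section 5.2]{G03}, the new faces are the sets $\conv(G\cup\{x\})$, where $G$ is a possibly empty face of a horizon ridge. The lost faces are the faces of visible facets that lie in no horizon ridge. This proves a).

The visible facets of a polytope correspond to the vertices of a polar polytope in an open half-space, so they are connected through ridges. In the situation of b), each visible facet of $P$ is a visible facet of $\widetilde P$ and has the same $d$ neighbours in both polytopes. Hence $\widetilde P$ has no further visible facet.
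\end{proof}

For a finite set $Y$ and a point $x$ we write
$$
\Delta(Y,x)=\Psi_s(\conv(Y\cup\{x\}))-\Psi_s(\conv(Y)).
$$
Fix $H\in\mathbb N$. For $d+1\leq n\leq H$ let $\mathcal A_n(u)$ be the set of all $(y_1,\dots,y_n,x)\in Z(u,H\eps)^{n+1}$ in general position such that, with $Y=\{y_1,\dots,y_n\}$,
\begin{itemize}
\item $x\notin\conv(Y)$ and $V_d(\conv(Y))\geq\eps^{d+1}/H$,
\item the outer unit normals of the relevant facets of $\conv(Y)$ have distance at most $H\eps$ from $u$.
\end{itemize}
We call these configurations \emph{admissible} and define
$$
\mathcal E_{H,s}(u)=\sum_{n=d+1}^Hs^{n+1}\int_{\mathcal A_n(u)}\Delta(Y,x)^2\dd(y_1,\dots,y_n,x).
$$
This quantity does not involve $K$. We first show that it bounds the variance from below, and then that it cannot be small.

\subsection{Admissible configurations in the random polytope}

\begin{prop}\label{prop:plant}
For every convex body $K$ and all $r,R,H$ there are $c,s_0>0$ such that, in both models, for all $(\varphi,a)$ and $s\geq s_0$,
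$$
\Var[\Psi_s(K_s)]\geq c\,\eps^{-(d-1)}\int_{U_{r,R}(K)}\mathcal E_{H,s}(u)\,\sigma(\mathrm du).
$$
\end{prop}

\begin{proof}
Let $u\in U_{r,R}(K)$. Because of the inner ball, the cylinder $Z_u=z_K(u)-C\eps^2u+Z(u,H\eps)$ is contained in $K$ if $C$ is large enough. For $p\in Z_u$ and $\|v-u\|\leq H\eps$ we have $\ip{z_K(u)-p}v\leq C\eps^2$. By \eqref{eq:G4} there is thus a constant $C_1$ such that, for all such $p$ and $v$,
\begin{equation}\label{eq:shield}
\{y\in K:\ip yv\geq\ip pv\}\subseteq C_u:=\{y\in K:\ip yu\geq h_K(u)-C_1\eps^2\}.
\end{equation}
In particular $Z_u\subseteq C_u$. Together with \eqref{eq:G2} this gives $c/s\leq V_d(C_u)\leq C/s$. By \eqref{eq:G2} and \eqref{eq:G3}, the caps $C_u$ and $C_{u'}$ are disjoint if $\|u-u'\|\geq C_2\eps$ with a large constant $C_2$.

Let $u_1,\dots,u_m\in U_{r,R}(K)$ have mutual distances at least $C_2\eps$. Let $N_i$ be the number of sample points in $C_{u_i}$, let $N_0$ be the number of the remaining points, and put $\mathcal N=(N_0,\dots,N_m)$. Given $\mathcal N$, the points in the different caps form independent families of independent uniform points. Let $G_i$ be the conditional expectation of $\Psi_s(K_s)$ given $\mathcal N$ and the points in $C_{u_i}$. Given $\mathcal N$, the centred $G_i$ are the projections of the centred $\Psi_s(K_s)$ onto mutually orthogonal subspaces. Therefore
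\begin{equation}\label{eq:bessel}
\Var[\Psi_s(K_s)]\geq\sum_{i=1}^m\E\,\Var[G_i\mid\mathcal N].
\end{equation}

Fix $\mathcal N$ with $N_i=n+1$, where $d+1\leq n\leq H$, and write $G_i=g(y_1,\dots,y_n,x)$. Conditioning further on the first $n$ points shows that
$$
\Var[G_i\mid\mathcal N]\geq\frac1{2V_d(C_{u_i})^{n+2}}\int_{C_{u_i}^{n+2}}\big(g(y,x)-g(y,x')\big)^2\dd(y,x,x').
$$
We restrict the integral to those $(y,x)$ that belong to the translate of $\mathcal A_n(u_i)$ in $Z_{u_i}$, and to $x'\in\conv(Y)$. Let $X$ be the set of sample points outside $C_{u_i}$. By \eqref{eq:shield}, all relevant facets of $\conv(Y)$ are facets of $\conv(Y\cup X)$, whatever $X$ is. Since adding $x'$ has no effect, Lemma \ref{lem:local} yields
$$
g(y,x)-g(y,x')=\Delta(Y,x)
$$
for almost all such $(y,x,x')$. As $\Delta$ is translation invariant and $V_d(\conv(Y))\geq1/(Hs)$, we obtain
$$
\Var[G_i\mid\mathcal N]\geq cs^{n+1}\int_{\mathcal A_n(u_i)}\Delta(Y,x)^2\dd(y,x).
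$$
In both models $\p(N_i=n+1)\geq c$ for $n\leq H$. Hence the right-hand side of \eqref{eq:bessel} is at least $c\sum_i\mathcal E_{H,s}(u_i)$.

Finally, choose a $C_2\eps$-separated set $U\subset\Sph$ with at least $c\eps^{-(d-1)}$ elements. We apply the last bound to $\vartheta U\cap U_{r,R}(K)$ and average over all rotations $\vartheta$.
\end{proof}

\subsection{Growing a polytope by admissible steps}

The next proposition is the central step of the proof.

\begin{prop}\label{prop:grow}
Let $L$ be a smooth convex body with $0$ in its interior. There are $H\in\mathbb N$ and $c>0$, depending only on $L$, such that for all $(\varphi,a)$,
$$
\liminf_{s\to\infty}\int_{\Sph}\mathcal E_{H,s}(u)\,\sigma(\mathrm du)\geq c\,(\varphi(2L)-\varphi(L))^2.
$$
\end{prop}

\begin{proof}
All constants in this proof depend only on $L$, and we write $z=z_L$.

\emph{The construction.} Let $U$ be a maximal $\eps$-separated subset of $\Sph$, with a fixed enumeration, and let $\vartheta$ be a uniform random rotation. Put $J=\lfloor\eps^{-2}\rfloor$ and $t_j=1+j\eps^2$ for $0\leq j\leq J$. Given $\vartheta$, let $X_{j,w}$, $0\leq j\leq J$, $w\in\vartheta U$, be independent, with $X_{j,w}$ uniform in $t_jz(w)+Z(w,\eps)$. These points are almost surely in general position. Let $P_j=\conv\{X_{i,w}:i\leq j,\ w\in\vartheta U\}$. We pass from $P_0$ to $P_J$ by adding the points one at a time, in the order of increasing $j$ and, for fixed $j$, according to the enumeration. This takes $J|U|\leq Cs$ steps.

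If $y\in Z(w,\eps)$, then $|\ip yv|\leq\eps^2+\eps\|v-w\|$ for all $v\in\Sph$. Hence, by \eqref{eq:G1}, each $X\in t_jz(w)+Z(w,\eps)$ satisfies
\begin{equation}\label{eq:layer}
\tfrac r4\|v-w\|^2-C\eps^2\leq t_jh_L(v)-\ip Xv\leq C(\|v-w\|^2+\eps^2).
\end{equation}
Let $P$ be a polytope with $P_{j-1}\subseteq P\subseteq P_j$, or let $P=P_0$ and $j=0$. Every $v\in\Sph$ is within distance $\eps$ of $\vartheta U$, so \eqref{eq:layer} gives
\begin{equation}\label{eq:hP}
|h_P(v)-t_jh_L(v)|\leq C\eps^2,\qquad v\in\Sph.
\end{equation}
Since $\min_{\Sph}h_L>0$, it follows from \eqref{eq:layer} and \eqref{eq:hP} that, for $i\leq j$,
\begin{equation}\label{eq:near}
\ip{X_{i,w}}v\geq h_P(v)\quad\Longrightarrow\quad j-i\leq C_1\ \text{ and }\ \|v-w\|\leq C_1\eps.
\end{equation}

\emph{The total change.} By \eqref{eq:hP}, the Hausdorff distances between $P_0$ and $L$ and between $P_J$ and $2L$ are at most $C\eps^2$. By \eqref{eq:near}, each of the polytopes $P_0$ and $P_J$ has at most $C|U|\leq C\eps^{-(d-1)}$ faces. As $\varphi$ is continuous,
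\begin{equation}\label{eq:total}
\Psi_s(P_J)-\Psi_s(P_0)=s\,(\varphi(2L)-\varphi(L))+o(s),
\end{equation}
with a deterministic bound for the error term.

\emph{A single step.} Consider the step in which $x=X_{j,u}$ is added to the current polytope $P$, and let $\delta$ be the resulting change of $\Psi_s$. We claim that
\begin{equation}\label{eq:step}
\E[\delta^2\mid\vartheta]\leq C\,\mathcal E_{H,s}(u)
\end{equation}
if $H$ is a sufficiently large constant.

If $x\in P$, then $\delta=0$. Otherwise we apply \eqref{eq:near} repeatedly. The normals of the visible facets are within $C_1\eps$ of $u$. Every relevant facet shares a vertex with a visible one, so its normal is within $3C_1\eps$ of $u$. Consequently, the vertices of the relevant facets belong to the set $Y_0$ of all points $X_{i,w}$ present before this step with $j-i\leq C_1$ and $\|w-u\|\leq4C_1\eps$. Given $\vartheta$, the index set of $Y_0$ is deterministic and has bounded size. By \eqref{eq:G1} and \eqref{eq:G3},
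$$
Y_0\cup\{x\}\subset t_jz(u)+Z(u,C\eps).
$$

To meet the volume condition we add some points that do not affect $P$. Let $Z'=t_jz(u)-C_2\eps^2u+Z(u,\eps)$. For $y\in Z'$ and $v\in\Sph$, inequality \eqref{eq:layer} and $\ip uv=1-\|u-v\|^2/2$ give $\ip yv\leq t_jh_L(v)+(C-C_2)\eps^2$ for small $\eps$. So $Z'\subset P$ by \eqref{eq:hP} if $C_2$ is large. Let $Y_1$ consist of $d+1$ independent uniform points in $Z'$, which given $\vartheta$ are independent of everything else. The probability of the event $G=\{V_d(\conv(Y_1))\geq\eps^{d+1}/H\}$ does not depend on $u$ or $\eps$, and it is at least $1/2$ for large $H$.

Put $Y=Y_0\cup Y_1$ and $n=|Y|$, and suppose that $G$ occurs and $x\notin P$. Then $\conv(Y)\subseteq P$, and all relevant facets of $P$ are facets of $\conv(Y)$. By Lemma \ref{lem:local}, we have $\delta=\Delta(Y,x)$, and for large $H$ the configuration $(Y,x)$, translated by $-t_jz(u)$, belongs to $\mathcal A_n(u)$. Given $\vartheta$, its $n+1$ points are independent with densities at most $Cs$, and $G$ is independent of $\delta$. Thus
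$$
\E[\delta^2\mid\vartheta]\leq2\,\E[\delta^2\mathbf 1_G\mid\vartheta]\leq2(Cs)^{n+1}\int_{\mathcal A_n(u)}\Delta(Y,x)^2\dd(y,x),
$$
which proves \eqref{eq:step}.

\emph{Conclusion.} In each step the direction $u$ is the image of a fixed element of $U$ under $\vartheta$, so it has distribution $\sigma$. Hence \eqref{eq:step} gives $\E|\delta|\leq C(\int\mathcal E_{H,s}\dd\sigma)^{1/2}$. Summing over the at most $Cs$ steps and comparing with \eqref{eq:total} completes the proof.
\end{proof}

\subsection{Face numbers}

It remains to treat constant valuations. We call a facet \emph{upper} if its outer normal has a positive last coordinate.

\begin{prop}\label{prop:faces}
Let $\varphi$ be constant and let $\sum_ka_kf_k$ be non-constant on simplicial $d$-polytopes. Then there are $H\in\mathbb N$ and $c>0$ such that $\mathcal E_{H,s}(u)\geq c$ for all $u\in\Sph$ and $s\geq1$.
\end{prop}

\begin{proof}
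There is a simplicial polytope on which $\sum_ka_kf_k$ differs from its value on a simplex, and we may assume that its vertices are in general position. Building it from a simplex by adding one vertex at a time, we find a simplicial $d$-polytope $P$ and a point $x\notin P$ whose addition changes $\sum_ka_kf_k$. Choose coordinates such that $x-p$ is a positive multiple of the last unit vector $e_d$ for some interior point $p$ of $P$. Then the visible facets of $P$ are upper, and so are the facets of $\conv(P\cup\{x\})$ that contain $x$.

We enlarge $P$ so that all relevant facets become upper. Let $S\supseteq P$ be the intersection of the half-spaces belonging to the two families of facets just mentioned. Every point enters the interior of $S$ when it is moved far enough in the direction $-e_d$. Hence we can choose $d$ points in the interior of $S$, in general position with the others, whose projections to $e_d^\perp$ span a simplex containing the projection of $P$ in its interior. Let $Y$ consist of these points and the vertices of $P$, and put $\widetilde P=\conv(Y)$, so that $P\subseteq\widetilde P\subseteq S$.

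The visible facets of $P$ remain facets of $\widetilde P$, and $\widetilde P$ has no other visible facets. Indeed, $S$ lies in the cone with apex $x$ generated by $P$. So a ray from $x$ that meets $\widetilde P$ also meets $P$. It enters $P$ through a visible facet, and before that it is outside $S$. Thus it enters $\widetilde P$ at the same point. By Lemma \ref{lem:local} a), $\Delta(Y,x)\neq0$. Furthermore, every point of a visible facet lies vertically above an interior point of $\widetilde P$. Therefore every facet of $\widetilde P$ that meets a visible facet is upper.

These properties and the value of $\Delta(Y,x)$ persist in a small compact neighbourhood of the configuration $(Y,x)$. Apply the map $(y',y_d)\mapsto(\eps y',\eps^2y_d)$, followed by a rotation taking $e_d$ to $u$. The first map has determinant $1/s$, preserves face numbers and sends a normal direction $(v',1)$ to $(\eps v',1)$. For large $H$ the neighbourhood is thus mapped to a subset of $\mathcal A_n(u)$, $n=|Y|$, of measure $cs^{-(n+1)}$, on which $\Delta$ is a non-zero constant independent of $s$.
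\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case a) we have $U_{r,R}(K)=\Sph$ for suitable $r,R$. In case b), each point of the $C^2$ part with positive Gaussian curvature admits an inner and an outer tangent ball, and the normals at these points form a non-empty open set. Hence $\sigma(U_{r,R}(K))>0$ for some $r,R$. Moreover, in this case $\mathcal E_{H,s}(u)$ does not depend on $u$. In both cases Proposition \ref{prop:plant} therefore gives
$$
\Var[\Psi_s(K_s)]\geq c\,s^{(d-1)/(d+1)}\int_{\Sph}\mathcal E_{H,s}\dd\sigma .
$$
Together with Proposition \ref{prop:grow} this is the last assertion of the theorem.

It also proves \eqref{eq:main}, unless $\varphi(2L)=\varphi(L)$ for all smooth $L$ with $0$ in the interior. In that case $\varphi(L)=\lim_{k\to\infty}\varphi(2^{-k}L)=\varphi(\{0\})$ for all these $L$. By translation invariance and the density of smooth bodies, $\varphi$ is then constant, and \eqref{eq:main} follows from Proposition \ref{prop:faces}.
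\end{proof}

\begin{rema}\rm
Some curvature assumption is necessary. If $K$ is a polytope, the variance of $V_d(K_s)$ is only of order $s^{-2}(\log s)^{d-1}$, see \cite{BR10}. In b), the invariance of $\varphi$ cannot be omitted. If $\partial K$ contains two parallel flat pieces, the width of $K_s$ in their normal direction has variance $O(s^{-2})$. For the role of translation invariance see Remark \ref{rem:translation}.
\end{rema}

\section{Mixed volumes and face numbers}\label{sec:mixed}

Central limit theorems for the volume and the face numbers of random polytopes in smooth bodies were proved in \cite{R05,V06}, and for intrinsic volumes in \cite{CSY13,TTW18,LSY19}. The rates in \cite{LSY19} are free of logarithmic factors. Multivariate results were obtained in \cite{G21} for smooth test functions, and in \cite{ST24} for two $L^p$ surface areas in the $d_{convex}$-distance. For random vectors $X$ and $X'$, this distance is the supremum of $|\p(X\in A)-\p(X'\in A)|$ over all measurable convex sets $A$.

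From now on $K$ is smooth. Let $\mathcal M\subset\mathrm{Val}$ be the linear span of the valuations $P\mapsto V_d(P+L)$ with smooth $L$. By the polynomiality of the volume of Minkowski combinations, $\mathcal M$ contains all mixed volumes $V(P[j],L_1,\dots,L_{d-j})$ with smooth $L_i$, and in particular the intrinsic volumes. It is dense in $\mathrm{Val}$ \cite{A01} and contains all smooth valuations in the sense of Alesker \cite{K23}.

For $i\in\{1,\dots,m\}$ let $(\varphi_i,a_i)\in\mathcal M\times\R^d$ and let $\Psi_s^{(i)}$ be given by \eqref{eq:Psi}. Define
$$
F_s=s^{-(d-1)/(2(d+1))}\big(\Psi^{(i)}_s(K_s)-\E\Psi^{(i)}_s(K_s)\big)_{i=1,\dots,m},
$$
and let $\Sigma(s)$ be the covariance matrix of $F_s$. By $N_\Sigma$ we denote a centred Gaussian vector with covariance matrix $\Sigma$.

\begin{theorem}\label{thm:mixed}
\begin{enumerate}
\item[a)] In both models $\Sigma(s)$ converges to the same matrix $\Sigma$, given by \eqref{eq:Sigma} below. For $\alpha\in\R^m$ one has $\alpha^T\Sigma\alpha=0$ if and only if $\sum_i\alpha_i(\varphi_i,a_i)$ is trivial.
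\item[b)] In both models $F_s$ converges in distribution to $N_\Sigma$.
\item[c)] If no non-zero linear combination of the pairs $(\varphi_i,a_i)$ is trivial, then in the Poisson model, for sufficiently large $s$,
$$
d_{convex}(F_s,N_{\Sigma(s)})\leq Cs^{-(d-1)/(2(d+1))}.
$$
\end{enumerate}
\end{theorem}

We prepare the proof with two lemmas, in which $(\varphi,a)\in\mathcal M\times\R^d$ is fixed. For a finite set $\xi\subset K$ we write $D_x\Psi_s(\xi)=\Delta(\xi,x)$ and $D^2_{x,y}\Psi_s(\xi)=D_x\Psi_s(\xi\cup\{y\})-D_x\Psi_s(\xi)$. For $x\in K$ let $\delta(x)$ be the distance from $x$ to $\partial K$ and let $\tau(x)=\delta(x)/\eps^2$. The first lemma contains stabilisation estimates of the type used in \cite{CSY13,LSY19}.

\begin{lemma}\label{lem:moments}
Let $\xi$ be a Poisson process on $K$ with intensity $s$, or let it consist of $n$ independent uniform points in $K$, where $1/4\leq n/(sV_d(K))\leq2$. For each $q\geq1$ there are $c,C>0$ such that for almost all $x,y\in K$,
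\begin{gather*}
\p(D_x\Psi_s(\xi)\neq0)+\E|D_x\Psi_s(\xi)|^q+\E|D_x\Psi_s(\xi\cup\{y\})|^q\leq Ce^{-c\sqrt{\tau(x)}},\\
\p(D^2_{x,y}\Psi_s(\xi)\neq0)\leq Ce^{-c(\sqrt{\tau(x)}+\sqrt{\tau(y)}+\|x-y\|/\eps)}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $U_{r,R}(K)=\Sph$ and let $u_x$ be the outer normal at a boundary point nearest to $x$, so that $x=z_K(u_x)-\delta(x)u_x$. With $c_1=\min\{1/4,r/32\}$ we have
\begin{equation}\label{eq:depth}
h_K(v)-\ip xv\geq2c_1(\delta(x)+\|u_x-v\|^2),\qquad v\in\Sph.
\end{equation}
For $\delta(x)\leq r/2$ this follows from \eqref{eq:G1}, and otherwise from the fact that the left-hand side is at least $\delta(x)$. Put $\rho^*=\sqrt r/(2\eps)$. Let $\rho_x$ be the smallest $t\in[1,\rho^*]$ such that
\begin{equation}\label{eq:rho}
h_K(v)-h_{\conv(\xi)}(v)\leq t^2\eps^2+c_1\|u_x-v\|^2\quad\text{for all }v\in\Sph,
\end{equation}
and let $\rho_x=\rho^*$ if there is no such $t$. If $\rho_x<\rho^*$, then $\conv(\xi)$ has positive width in every direction and is therefore $d$-dimensional.

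\emph{The tail of $\rho_x$.} Suppose that \eqref{eq:rho} fails for $t$ and $v$. Let $k\in\mathbb N_0$ be minimal with $\|u_x-v\|\leq b:=2^kt\eps$, and note that $b\leq C$. The cap of $K$ with normal $v$ and height $c_1b^2/4$ contains no point of $\xi$. By \eqref{eq:G1} and \eqref{eq:G2}, for a small constant $c'$ it contains the cap with normal $w$ and height $(c'b)^2$ whenever $\|w-v\|\leq c'b$. The latter cap has volume at least $cb^{d+1}$, and for each $k$ a bounded number of directions $w$ suffices for all possible $v$. A union bound gives
\begin{equation}\label{eq:tail}
\p(\rho_x\geq t)\leq Ce^{-ct^{d+1}},\qquad t\geq0.
\end{equation}

\emph{First differences.} Assume that $\rho=\rho_x<\rho^*$ and put $N(x)=\{v\in\Sph:\ip xv\geq h_{\conv(\xi)}(v)\}$. For $v\in N(x)$, \eqref{eq:depth} and \eqref{eq:rho} imply
\begin{equation}\label{eq:N}
\tau(x)\leq C\rho^2,\qquad\|u_x-v\|\leq C\rho\eps,\qquad h_K(v)-h_{\conv(\xi)}(v)\leq C\rho^2\eps^2.
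\end{equation}
Let $P$ be $\conv(\xi)$ or $\conv(\xi\cup\{y\})$, and let $P'=\conv(P\cup\{x\})$. By \eqref{eq:G4} and \eqref{eq:N}, every $p\in K$ with $\ip pv\geq h_P(v)$ for some $v\in N(x)$ lies in $z_K(u_x)+Z(u_x,C\rho\eps)$. This applies to the vertices of the visible facets of $P$. Hence, by Lemma \ref{lem:local} a), the face numbers change by at most $(M+1)^d$, where $M$ is the number of points of $\xi$ in this cylinder.

Next let $L$ be smooth and let $p+l\notin P+L$ with $p\in P'$ and $l\in L$. There is $v\in\Sph$ with $\ip pv+\ip lv>h_P(v)+h_L(v)$. Then $\ip pv>h_P(v)$, so that $v\in N(x)$, and
$$
h_L(v)-\ip lv<\ip pv-h_P(v)\leq C\rho^2\eps^2.
$$
By \eqref{eq:G4}, applied to $K$ and to $L$, we get $p+l\in z_K(u_x)+z_L(u_x)+Z(u_x,C\rho\eps)$. Thus
$$
0\leq s\big(V_d(P'+L)-V_d(P+L)\big)\leq C\rho^{d+1}.
$$

If $\rho_x=\rho^*$, we bound the differences by $C(s+(|\xi|+2)^d)$. The number of points of $\xi$ in $z_K(u_x)+Z(u_x,Ct\eps)$ has moments that grow polynomially in $t$, uniformly in $s$. Splitting according to the value of $\lceil\rho_x\rceil$ and using \eqref{eq:tail} and the Cauchy--Schwarz inequality, we see that all moments of $D_x\Psi_s(\xi)$ and $D_x\Psi_s(\xi\cup\{y\})$ are bounded. Both differences vanish unless $\rho_x\geq c\sqrt{\tau(x)}$. For $\rho_x<\rho^*$ this follows from \eqref{eq:N}, and for $\rho_x=\rho^*$ the condition always holds. Another application of the Cauchy--Schwarz inequality proves the first assertion.

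\emph{Second differences.} Let $\rho_x,\rho_y<\rho^*$ and $N(x)\cap N(y)=\emptyset$. Adding $y$ then changes neither the support function nor the faces in the directions of $N(x)$, and it does not decrease the support function elsewhere. So the facets visible from $x$ stay the same, and $D^2_{x,y}\Psi_s(\xi)=0$ by Lemma \ref{lem:local} a). In all other cases, \eqref{eq:N} and \eqref{eq:G3}, or the definition of $\rho^*$, give
$$
\rho_x+\rho_y\geq c\big(\sqrt{\tau(x)}+\sqrt{\tau(y)}+\|x-y\|/\eps\big).
$$
Now \eqref{eq:tail} completes the proof.
\end{proof}

For $t\geq1$ the set $\{x\in K:\tau(x)\leq t^2\}$ has volume at most $Ct^2\eps^2$, and its intersection with a ball of radius $t\eps$ has volume at most $C(t\eps)^{d+1}$. Therefore, for each $c>0$,
\begin{equation}\label{eq:integrals}
\int_Ke^{-c\sqrt{\tau(x)}}\dd x\leq C\eps^2,\qquad\sup_{y\in K}\ s\int_Ke^{-c(\sqrt{\tau(x)}+\|x-y\|/\eps)}\dd x\leq C.
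\end{equation}

To describe the limit of the difference operator we use the parabolic scaling of \cite{CSY13,CY14}. For a positive definite $(d-1)\times(d-1)$ matrix $A$ let
$$
\Pi_A=\{(y',y_d)\in\R^{d-1}\times\R:2y_d\leq-\ip{A^{-1}y'}{y'}\}.
$$
Let $\omega$ be a unit intensity Poisson process on $\R^d$, let $\zeta=\omega\cap\Pi_I$ with the identity matrix $I$, and let $x_\tau=-\tau e_d$ for $\tau>0$. Almost surely, the projection of $\zeta$ to $\R^{d-1}$ has convex hull $\R^{d-1}$, and each half-space $\{\ip{\cdot}{(v',1)}\geq b\}$ contains only finitely many points of $\zeta$. Hence the boundary of $\conv(\zeta)$ is the graph of a concave function on $\R^{d-1}$. It is a locally finite union of simplicial upper facets, of which finitely many are visible from $x_\tau$.

If some facet is visible, let $Y$ be the set of vertices of the relevant facets, $Q=\conv(Y)$ and $Q'=\conv(Y\cup\{x_\tau\})$. By the argument for Lemma \ref{lem:local} b), $Q$ has the same relevant facets as $\conv(\zeta)$. We put
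$$
w_A(\zeta,\tau)=V_d\big((Q'+\Pi_A)\setminus(Q+\Pi_A)\big),\qquad b_k(\zeta,\tau)=f_k(Q')-f_k(Q).
$$
If no facet is visible, both quantities are defined to be zero.

Fix $z\in\partial K$ with outer normal $u$ and Gaussian curvature $\kappa(z)$, and identify $u^\perp$ with $\R^{d-1}$ by an orthonormal basis. For smooth $L$ let $R_L$ be the Hessian of $h_L$ at $u$, restricted to $u^\perp$. Its eigenvalues are the principal radii of curvature. Put $A_L=R_K^{-1/2}R_LR_K^{-1/2}$. For $\varphi=\sum_lc_lV_d(\cdot+L_l)$ and $a\in\R^d$ define
$$
W(z,\zeta,\tau)=\sum_lc_l\,w_{A_{L_l}}(\zeta,\tau)+\sum_ka_kb_k(\zeta,\tau).
$$
Finally, with $\beta=\kappa(z)^{1/(2(d+1))}$, let
$$
T(y',y_d)=\beta\eps R_K^{1/2}y'+\beta^2\eps^2y_du.
$$
This map multiplies volumes by $1/s$, so that $\eta=(z+T\omega)\cap K$ is a Poisson process on $K$ with intensity $s$.

\begin{lemma}\label{lem:limit}
For $z\in\partial K$ and $\tau>0$, almost surely $D_{z+Tx_\tau}\Psi_s(\eta)\to W(z,\zeta,\tau)$ as $s\to\infty$.
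\end{lemma}

\begin{proof}
For smooth $L$ put $L_s=T^{-1}(L-z_L(u))$. By the second order expansion of $\partial L$ at $z_L(u)$, every compact subset of the interior of $\Pi_{A_L}$ is eventually contained in $L_s$, and every compact set disjoint from $\Pi_{A_L}$ is eventually disjoint from $L_s$. By \eqref{eq:G2}, all sets $L_s$ lie in a fixed paraboloid $\Pi_{CI}$. These statements hold in particular for $L=K$, where $A_K=I$. So in each bounded set the process $T^{-1}(\eta-z)$ eventually coincides with $\zeta$.

If no facet of $\conv(\zeta)$ is visible, then almost surely $x_\tau$ lies in the convex hull of finitely many points of $\zeta$, and the difference operator eventually vanishes. Otherwise, the closed half-spaces above the finitely many relevant facets meet $\Pi_{CI}$ in a bounded set. So these facets are eventually facets of the convex hull of $T^{-1}(\eta-z)$. By Lemma \ref{lem:local} and translation invariance, the difference operator then equals $\Psi_s(TQ')-\Psi_s(TQ)$. This settles the face numbers. For the valuations we have
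$$
s\big(V_d(TQ'+L)-V_d(TQ+L)\big)=V_d\big((Q'+L_s)\setminus(Q+L_s)\big).
$$
The indicator of the set on the right converges almost everywhere to that of $(Q'+\Pi_{A_L})\setminus(Q+\Pi_{A_L})$. It remains to show that these sets are uniformly bounded.

Let $p+l\notin Q+L_s$ with $p\in Q'$ and $l\in L_s$, and choose $v$ with $\ip{p+l}v>h_Q(v)+h_{L_s}(v)$. Then $\ip pv>h_Q(v)$, so $v$ lies in the normal cone of $Q'$ at $x_\tau$. The normal of each facet of $Q'$ through $x_\tau$ is a positive combination of the normals of two relevant facets of $Q$, and these are upper. We may thus assume that $v=(v',1)$ with $\|v'\|$ bounded in terms of $Y$ and $\tau$. Since $0\in L_s$, we have $\ip lv>h_Q(v)-\ip pv$, which is bounded from below. Together with $l\in\Pi_{CI}$ this confines $l$ to a bounded set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
We begin with the Poisson model. For $t\in[0,1]$ let $\omega^t$ be obtained from $\omega$ by keeping each point with probability $t$ and adding an independent Poisson process with intensity $1-t$. Put $\zeta^t=\omega^t\cap\Pi_I$.

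We apply the covariance identity \eqref{eq:cov}. By Lemma \ref{lem:moments}, the points $x$ with $\delta(x)>r/2$ make a negligible contribution. The other points have a unique representation $x=z+Tx_\tau=z-\beta^2\eps^2\tau u$ with $z\in\partial K$. If $k_1,\dots,k_{d-1}$ are the principal curvatures at $z$ and $\mathrm dz$ is the surface measure, then
$$
s\dd x=\eps^{-(d-1)}\kappa(z)^{1/(d+1)}\prod_{l=1}^{d-1}(1-\beta^2\eps^2\tau k_l)\dd\tau\dd z.
$$
Lemma \ref{lem:limit} applies to $\omega$ and to $\omega^t$. Lemma \ref{lem:moments} provides uniform integrability and the majorant $Ce^{-c\sqrt\tau}$. By dominated convergence, $\Sigma(s)_{ij}$ converges to
\begin{equation}\label{eq:Sigma}
\Sigma_{ij}=\int_{\partial K}\kappa(z)^{1/(d+1)}\int_0^\infty\int_0^1\E\big[W_i(z,\zeta,\tau)W_j(z,\zeta^t,\tau)\big]\dd t\dd\tau\dd z,
\end{equation}
where $W_i$ belongs to $(\varphi_i,a_i)$. Theorem \ref{thm:main} shows that $\alpha^T\Sigma\alpha>0$ if $\sum_i\alpha_i(\varphi_i,a_i)$ is not trivial. For trivial pairs the variance tends to zero. This proves a) in the Poisson model.

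In the situation of c), $\Sigma$ is positive definite, so $\|\Sigma(s)^{-1}\|_{op}$ is bounded for large $s$. By Lemma \ref{lem:moments} and \eqref{eq:integrals}, the conditions (i) and (ii) of the appendix hold for $F_s$ with $\theta=\eps^{(d-1)/2}$. Thus \eqref{eq:SY} gives c). For b), we choose among the $(\varphi_i,a_i)$ a basis modulo trivial pairs and apply a) and c) to it. Up to an error tending to zero in $L^2$, the remaining components of $F_s$ are linear combinations of the chosen ones.

To pass to the binomial model, let $X_1,X_2,\dots$ be independent and uniform in $K$, let $n=sV_d(K)$, and let $N$ be an independent Poisson variable with mean $n$. For a fixed pair $(\varphi,a)$ put $G_l=\Psi_s(\conv\{X_1,\dots,X_l\})$ and $\delta_l=G_{l+1}-G_l$. Let $n/2\leq l<l'\leq2n$. Conditioning on $X_{l+1}$ and $X_{l'+1}$, and using Lemma \ref{lem:moments}, the Cauchy--Schwarz inequality and \eqref{eq:integrals}, we find
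$$
\E\delta_l^2\leq C\eps^2,\qquad\E|\delta_l\delta_{l'}|\leq C\eps^4.
$$
The event $|N-n|>n/2$ has exponentially small probability, and $|G_l|\leq C(s+l^d)$. Hence
$$
\E(G_N-G_n)^2\leq C\big(\eps^2\,\E|N-n|+\eps^4\,\E(N-n)^2\big)+o(1)\leq C(s^{1/2}\eps^2+s\eps^4)+o(1).
$$
This is of smaller order than $s\eps^2=s^{(d-1)/(d+1)}$. So a) and b) carry over from $G_N$ to $G_n$.
\end{proof}

\begin{rema}\label{rem:translation}\rm
Theorem \ref{thm:main} fails without translation invariance. Let $K$ be the unit ball and $\varphi(P)=\int_P(1-\|y\|^2)\dd y$. In the proof of Lemma \ref{lem:moments}, the set $P'\setminus P$ lies in a cylinder on which the integrand is at most $C\rho^2\eps^2$. In the Poisson model, the Poincar\'e inequality therefore gives $\Var[s\varphi(K_s)]\leq C\eps^4s^{(d-1)/(d+1)}$.
\end{rema}

\section{Intrinsic volumes and the $f$-vector}\label{sec:intrinsic}

Variance asymptotics for the intrinsic volumes and the face numbers were derived in \cite{CSY13} for the ball. For general smooth bodies, the volume and the face numbers were treated in \cite{CY14}. As far as we know, neither the asymptotic variances of $V_1,\dots,V_{d-1}$ in a general smooth body nor the rank of the joint covariance matrix have been determined before. We consider
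$$
(\Phi_1,\dots,\Phi_{2d})=\big(sV_1(K_s),\dots,sV_d(K_s),f_0(K_s),\dots,f_{d-1}(K_s)\big)
$$
and write $i^*=\max\{d-i,0\}$ for $i\in\{1,\dots,2d\}$.

\begin{theorem}\label{thm:intrinsic}
There are symmetric polynomials $q_{ij}$ in $d-1$ variables, homogeneous of degree $i^*+j^*$ and depending only on $d$, $i$ and $j$, such that the following holds for every smooth convex body $K$ and in both models.
\begin{enumerate}
\item[a)] With the principal curvatures $k_1,\dots,k_{d-1}$ of $\partial K$,
$$
\lim_{s\to\infty}s^{-(d-1)/(d+1)}\Cov(\Phi_i,\Phi_j)=\int_{\partial K}q_{ij}(k_1,\dots,k_{d-1})\,\kappa^{1/(d+1)}\dd z.
$$
\item[b)] The matrix of these limits has rank $d+\lfloor d/2\rfloor$, and its kernel is given by the Dehn--Sommerville relations.
\item[c)] The first $d+\lfloor d/2\rfloor$ components, centred and multiplied by $s^{-(d-1)/(2(d+1))}$, converge in distribution to a non-degenerate Gaussian vector. In the Poisson model, their $d_{convex}$-distance to the centred Gaussian vector with the same covariance matrix is of exact order $s^{-(d-1)/(2(d+1))}$.
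\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $A\mapsto w_A(\zeta,\tau)$ is a polynomial of degree at most $d$. Take $K$ to be the unit ball, so that $A_L=R_L$. Let $A_1,\dots,A_p$ be positive definite matrices that form a basis of the symmetric matrices, and choose ellipsoids $L_l$ with $R_{L_l}=A_l$ at a fixed direction. For $\lambda_1,\dots,\lambda_p>0$ the body $L=\sum_l\lambda_lL_l$ is smooth and has $R_L=\sum_l\lambda_lA_l$. Moreover, $V_d(TQ'+L)-V_d(TQ+L)$ is a polynomial of degree at most $d$ in $(\lambda_1,\dots,\lambda_p)$. By the proof of Lemma \ref{lem:limit}, this property passes to $w_A$ on the open cone generated by the $A_l$. Such cones cover the connected set of all positive definite matrices, which proves the claim.

The coefficients of this polynomial are fixed linear combinations of finitely many values $w_A(\zeta,\tau)$. By Lemmas \ref{lem:moments} and \ref{lem:limit} and Fatou's lemma, their second moments are at most $Ce^{-c\sqrt\tau}$.

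Now let $K$ be any smooth body and use a basis of principal directions at $z$. For $L=\lambda B^d(0,1)$ we have $A_L=\lambda\,\mathrm{diag}(k_1,\dots,k_{d-1})$. By the Steiner formula, the function $W$ belonging to $V_i$ is a constant multiple of the homogeneous part of degree $d-i$ of $w_A$, evaluated at $\mathrm{diag}(k_1,\dots,k_{d-1})$. The functions $b_k$ do not depend on $z$. Inserting this into \eqref{eq:Sigma} proves a). The $q_{ij}$ are symmetric because the law of $(\zeta,\zeta^t)$ is invariant under permutations of the first $d-1$ coordinates.

By homogeneity, $\sum_{j=1}^d\alpha_jV_j$ is constant only if all $\alpha_j$ vanish. The affine hull of the $f$-vectors of simplicial $d$-polytopes has dimension $\lfloor d/2\rfloor$, and $f_0,\dots,f_{\lfloor d/2\rfloor-1}$ are affine coordinates on it \cite[Section 9.2]{G03}. Hence Theorem \ref{thm:mixed} yields b), the convergence in c) and the upper bound in c).

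Finally, $f_0(K_s)$ is integer-valued with variance at most $Cs^{(d-1)/(d+1)}$. By Chebyshev's inequality it takes some value with probability at least $cs^{-(d-1)/(2(d+1))}$. The corresponding hyperplane is a convex set of Gaussian measure zero, which gives the lower bound in c).
\end{proof}

\appendix
\section{Appendix on Poisson functionals}

Let $\eta$ be a Poisson process with intensity measure $\lambda$, and let $F$ and $G$ be square-integrable functionals of $\eta$ whose difference operators belong to $L^2(\p\otimes\lambda)$. For $t\in[0,1]$ let $\eta^t$ be obtained from $\eta$ by keeping each point with probability $t$ and adding an independent Poisson process with intensity measure $(1-t)\lambda$. By \cite[Theorem 20.2]{LP17},
\begin{equation}\label{eq:cov}
\Cov(F,G)=\int\int_0^1\E[D_xF(\eta)\,D_xG(\eta^t)]\dd t\,\lambda(\mathrm dx).
\end{equation}
In particular, the Poincar\'e inequality $\Var[F]\leq\int\E[(D_xF)^2]\,\lambda(\mathrm dx)$ holds.

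Now let $F$ be a centred vector of $m$ such functionals with positive definite covariance matrix $\Sigma$. Schulte and Yukich \cite[Theorem 1.2]{SY19} proved that
$$
d_{convex}(F,N_\Sigma)\leq941m^5\max\{\|\Sigma^{-1/2}\|_{op},\|\Sigma^{-1/2}\|_{op}^3\}\max\{\gamma_1,\dots,\gamma_6\},
$$
where $\gamma_1,\dots,\gamma_6$ are the integrals of moments of $DF$ and $D^2F$ defined in \cite[Section 1.2]{SY19}. We use the following consequence. Let $\theta>0$ and assume that there are constants $C$ and $C_\beta$ such that
\begin{enumerate}
\item[(i)] $\E\|D_xF\|^{12}+\E\|D^2_{x,y}F\|^{12}\leq C\theta^{12}$ for almost all $x,y$;
\item[(ii)] for all $\beta>0$ and $k\in\{1,2\}$,
$$
\int\p(D_xF\neq0)^\beta\,\lambda(\mathrm dx)+\int\Big(\int\p(D^2_{x,y}F\neq0)^\beta\,\lambda(\mathrm dx)\Big)^k\lambda(\mathrm dy)\leq C_\beta\theta^{-2}.
$$
\end{enumerate}
Then
\begin{equation}\label{eq:SY}
d_{convex}(F,N_\Sigma)\leq C'\theta,
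\end{equation}
where $C'$ depends only on $m$, on the constants in (i) and (ii), and on an upper bound for $\|\Sigma^{-1}\|_{op}$.

Indeed, the integrands of $\gamma_1^2,\gamma_2^2,\gamma_3,\gamma_4^2,\gamma_5^3,\gamma_6^4$ are homogeneous in $F$ of degrees $p=4,4,3,4,5,6$, and they involve only moments of order at most six. By H\"older's inequality and (i), each of them is at most a constant times $\theta^p$ times a positive power of $\p(D_xF\neq0)$, of $\p(D^2_{x,y}F\neq0)$, or of $\p(D^2_{x_1,y}F\neq0)\p(D^2_{x_2,y}F\neq0)$, for single, double and triple integrals respectively. By (ii) the integrals are $O(\theta^{p-2})$, so each $\gamma_i$ is $O(\theta)$.

\begin{thebibliography}{99}\small
\bibitem{A01} S.~Alesker. Description of translation invariant valuations on convex sets with solution of P.~McMullen's conjecture. \emph{Geom. Funct. Anal.} 11 (2001), 244--272.
\bibitem{AB93} F.~Avram and D.~Bertsimas. On central limit theorems in geometrical probability. \emph{Ann. Appl. Probab.} 3 (1993), 1033--1046.
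\bibitem{BFV10} I.~B\'ar\'any, F.~Fodor and V.~V\'igh. Intrinsic volumes of inscribed random polytopes in smooth convex bodies. \emph{Adv. Appl. Probab.} 42 (2010), 605--619.
\bibitem{BR10} I.~B\'ar\'any and M.~Reitzner. On the variance of random polytopes. \emph{Adv. Math.} 225 (2010), 1986--2001.
\bibitem{CSY13} P.~Calka, T.~Schreiber and J.~E.~Yukich. Brownian limits, local limits and variance asymptotics for convex hulls in the ball. \emph{Ann. Probab.} 41 (2013), 50--108.
\bibitem{CY14} P.~Calka and J.~E.~Yukich. Variance asymptotics for random polytopes in smooth convex bodies. \emph{Probab. Theory Related Fields} 158 (2014), 435--463.
\bibitem{DS91} P.~Diaconis and D.~Stroock. Geometric bounds for eigenvalues of Markov chains. \emph{Ann. Appl. Probab.} 1 (1991), 36--61.
\bibitem{G03} B.~Gr\"unbaum. \emph{Convex Polytopes}. Second edition, Springer, 2003.
\bibitem{G21} J.~Grygierek. Multivariate normal approximation for functionals of random polytopes. \emph{J. Theoret. Probab.} 34 (2021); arXiv:1904.00881.
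\bibitem{K23} J.~Knoerr. Smooth valuations on convex bodies and finite linear combinations of mixed volumes. arXiv:2312.08183.
\bibitem{LSY19} R.~Lachi\`eze-Rey, M.~Schulte and J.~E.~Yukich. Normal approximation for stabilizing functionals. \emph{Ann. Appl. Probab.} 29 (2019), 931--993.
\bibitem{LP17} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{R05} M.~Reitzner. Central limit theorems for random polytopes. \emph{Probab. Theory Related Fields} 133 (2005), 483--507.
\bibitem{S14} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2014.
\bibitem{ST24} M.~Schulte and V.~Trapp. Lower bounds for variances of Poisson functionals. \emph{Electron. J. Probab.} 29 (2024), no.~72; arXiv:2212.11896.
\bibitem{SY19} M.~Schulte and J.~E.~Yukich. Multivariate second order Poincar\'e inequalities for Poisson functionals. \emph{Electron. J. Probab.} 24 (2019), no.~130.
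\bibitem{TTW18} C.~Th\"ale, N.~Turchi and F.~Wespi. Random polytopes: central limit theorems for intrinsic volumes. \emph{Proc. Amer. Math. Soc.} 146 (2018), 3063--3071.
\bibitem{V06} V.~Vu. Central limit theorems for random polytopes in a smooth convex set. \emph{Adv. Math.} 207 (2006), 221--243.
\end{thebibliography}
\end{document}
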